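# A short proof of existence for a sonic shock entering an expansion fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai recently proved that an oblique shock with sonic downstream state, in steady potential flow past a wedge, can be continued into a centered expansion fan with a Lipschitz sonic–supersonic flow behind it. We give a short, self-contained proof. The 2/3 powers of the two Riemann invariants are joined across the wall into one monotone function, which is found by one application of Schauder's theorem. The proof needs no regularization, no characteristic decomposition and no existence theory for hyperbolic systems.

## 1. Introduction

### The problem

Fix $\gamma>1$ and $\hat q>0$. A steady potential flow with velocity $\mathbf u=(u,v)$ and speed $q=|\mathbf u|<\hat q$ satisfies

$$(\rho u)_x+(\rho v)_y=0,\qquad u_y-v_x=0,\qquad c^2=\gamma\rho^{\gamma-1}=\tfrac{\gamma-1}{2}(\hat q^2-q^2).\tag{1}$$

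Put $M=q/c$ and $c_*=\hat q\sqrt{(\gamma-1)/(\gamma+1)}$. Then

$$M^2-1=\frac{\gamma+1}{2c^2}\,(q^2-c_*^2),\qquad \frac{d(\rho q)}{dq}=\rho\,(1-M^2).\tag{2}$$

For $q\ge c_*$ let $A=\arcsin(1/M)$. The forward $C_\pm$ characteristic directions are obtained by rotating $\mathbf u$ through $\pm A$.

A shock with upstream velocity $\mathbf u_f$ and downstream velocity $\mathbf u$ must satisfy

$$G(\mathbf u,\mathbf u_f):=(\rho\mathbf u-\rho_f\mathbf u_f)\cdot(\mathbf u-\mathbf u_f)=0,\qquad \mathbf u-\mathbf u_f\ \text{ is normal to the shock}.\tag{3}$$

For a shock $y=\psi(x)$ with $v\ne v_f$, the second condition reads $\psi'=-(u-u_f)/(v-v_f)$.

The incoming velocity is $\mathbf u_0=(u_0,0)$, with $c_*<u_0<\hat q$. Let
$$\mathbf u_*=(u_*,v_*)=c_*(\cos\theta_*,\sin\theta_*),\qquad v_*>0,\qquad G(\mathbf u_*,\mathbf u_0)=0,$$
be the sonic point of its shock polar. Subscripts $0$ and $*$ refer to these two states. The wall is $y=x\tan\theta_*$, and a straight shock from the origin separates $\mathbf u_0$ from $\mathbf u_*$.

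An expansion fan is centered at $(0,1)$. In terms of $\eta=\arctan\frac{y-1}{x}$, it occupies $\eta_0\le\eta\le\eta_1$, where $\eta_0=-A_0<\eta_1$. Its velocity is $\mathbf u_f=\bar q(\eta)\,(\cos\bar\sigma(\eta),\sin\bar\sigma(\eta))$, where

$$\bar q'=\tfrac{2}{\gamma+1}\,c\cos A,\qquad \bar\sigma'=\tfrac{2}{\gamma+1}\cos^2A,\qquad (\bar q,\bar\sigma)(\eta_0)=(u_0,0),\tag{4}$$

with $c$ and $A$ evaluated at $\bar q$. The straight shock meets the ray $\eta=\eta_0$ at $P=(x_P,y_P)$. Let $D$ be the foot of the perpendicular from $P$ to the wall.

**Theorem.** *There are $\delta>0$, a curve $S=\{y=\psi(x):x_P\le x\le x_P+\delta\}$ of class $C^{1,1}$ starting at $P$ and lying in the fan, a domain $\Sigma$, and a Lipschitz velocity field $\mathbf u$ on $\overline\Sigma$ with the following properties.*

1. *$\Sigma$ is bounded by the segment $\overline{PD}$, the curve $S$, the wall, and the forward $C_-$ characteristic from the endpoint $(x_P+\delta,\psi(x_P+\delta))$ of $S$.*
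2. *Equations (1) hold in $\Sigma$, almost everywhere and in distributions.*
3. *$\mathbf u=\mathbf u_*$ on $\overline{PD}$, $v=u\tan\theta_*$ on the wall, and (3) holds on $S$, with $\rho>\rho_f$.*
4. *$q>c_*$ on $\overline\Sigma\setminus\overline{PD}$. More precisely, $C^{-1}d^2\le q-c_*\le Cd$ for some constant $C>0$, where $d$ is the distance to the line $PD$.*

### Previous work

The existence of a Lipschitz solution with $q>c_*$ off $\overline{PD}$ is the main theorem of Lai [5], where $1<\gamma<3$. To my knowledge, that is the only previous proof.

The difficulty is that (1) loses strict hyperbolicity on $\overline{PD}$. Lai lowers the wall angle to $\theta_*-\varepsilon$ and applies the Li–Yu theory of hyperbolic free boundary problems [7]. He then obtains gradient bounds uniform in $\varepsilon$ from an analysis of the first simple wave, weighted second-order characteristic decompositions, the differentiated shock relations and a continuity argument. Finally he shows that the approximate domains do not collapse, and passes to the limit.

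Sonic–supersonic flows without a shock have been constructed from a prescribed sonic curve by Zhang and Zheng [10]. In nozzles they have been constructed, using fixed point arguments and characteristics, by Wang and Xin [9] and by Qian, Wang and Zhang [8].

### What is new

The contribution of this paper is a proof that works directly at the sonic wall angle and dispenses with all the steps of [5] just listed. It rests on three observations.

* The velocity is a Lipschitz function of the $2/3$ powers of the Riemann invariants, up to the sonic state. These powers satisfy the same transport equations as the invariants, so no weighted estimate is needed.
* With the distance from the wall as time, the characteristic speeds are small and monotone in both invariants. For monotone data, transport away from the shock cannot increase a Lipschitz constant, even though the speeds are not Lipschitz.
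* Reflection in the wall turns the two invariants into one function and removes the wall condition.

As by-products, the proof gives the quadratic lower bound in part 4 and covers every $\gamma>1$.

That monotone Riemann invariants keep their Lipschitz bounds is a classical principle going back to Lax [6]. For monotone solutions without strict hyperbolicity, see El Hajj and Monneau [3]. The expansive character of the present flow is also central in [5]. The one-sided uniqueness argument for characteristics is standard [4, 1], as are the Riemann invariants [2]. We prove what we need of these facts.

Apart from basic real analysis and ODE theory, we use only **Schauder's theorem**: a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.

## 2. The equations near the sonic state

Let $\mathbf t=(t_1,t_2)=\rho_*\mathbf u_*-\rho_0\mathbf u_0$. The relation $G(\mathbf u_*,\mathbf u_0)=0$ says that $\mathbf t$ is tangent to the straight shock, and it reads $t_1(u_0-u_*)=t_2v_*$. Since $t_2=\rho_*v_*>0$ and $u_*\le c_*<u_0$, we get $t_1>0$, and hence $u_*>0$.

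Put $\mathbf e_1=(\cos\theta_*,\sin\theta_*)$ and $\mathbf e_2=(-\sin\theta_*,\cos\theta_*)$. The gradient $\nabla\eta(P)$ is a positive multiple of $(\sin A_0,\cos A_0)$. Therefore

$$t_1>0,\qquad \mathbf t\cdot\mathbf e_1>0,\qquad \mathbf t\cdot\mathbf e_2=\rho_0u_0\sin\theta_*>0,\qquad \mathbf t\cdot\nabla\eta(P)>0.\tag{5}$$

We use coordinates $(X,Y)$ with origin $D$, axes $\mathbf e_1,\mathbf e_2$ and unit of length $|PD|$. Equations (1) and (3) are invariant under this change. The wall is now $Y=0$, and $P=(0,1)$. Write $\mathbf u=q(\cos\theta\,\mathbf e_1+\sin\theta\,\mathbf e_2)$, so that the wall condition is $\theta=0$.

### The interior equations

For $q\ge c_*$ put $\omega=\frac\pi2-A$, so that $\tan\omega=\sqrt{M^2-1}$. Let $\nu(q)$ be the Prandtl–Meyer function, defined by $\nu(c_*)=0$ and $\nu'=q^{-1}\tan\omega$. By (2), $\nu'=\sqrt{q-c_*}\;h(q)$, with $h$ smooth and positive in a neighborhood of $c_*$. Hence

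$$N(q):=\nu(q)^{2/3}=(q-c_*)\Big(\int_0^1\sqrt z\;h\big(c_*+z(q-c_*)\big)\,dz\Big)^{2/3}$$

extends smoothly across $c_*$, with $N(c_*)=0$ and $N'(c_*)>0$.

For small $a,b\ge0$, define a velocity by $\nu+\theta=2a^{3/2}$ and $\nu-\theta=2b^{3/2}$. Equivalently,

$$N(q)=(a^{3/2}+b^{3/2})^{2/3},\qquad \theta=a^{3/2}-b^{3/2}.\tag{6}$$

The first right-hand side is the $\ell^{3/2}$ norm of $(a,b)$. So **$\mathbf u$ is a Lipschitz function of $(a,b)$**, and $q-c_*\asymp a+b$. Here $\asymp$ means that each side is bounded by a constant times the other.

**Lemma 1.** *For small $a,b\ge0$, the function $\Lambda(a,b):=\tan(\omega+\theta)$ is continuous and nondecreasing in each variable, and there is a constant $K$ such that*

$$K^{-1}\sqrt a\le\Lambda(a,b)\le K(\sqrt a+\sqrt b).\tag{7}$$

*The forward $C_-$ direction is $(\Lambda(a,b),-1)$. If $a>0$ and $b\ge0$ are Lipschitz functions with small values on an open set, and*

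$$a_Y=\Lambda(a,b)\,a_X,\qquad b_Y=-\Lambda(b,a)\,b_X\qquad\text{a.e.},\tag{8}$$

*then the velocity (6) solves (1) there, a.e. and in distributions.*

*Proof.* By (2), $d\omega/dq\to+\infty$ and $d\nu/dq\to0$ as $q\downarrow c_*$. So $\omega-\nu$ increases with $q$ near $c_*$. Since $q$ increases with $a$ and with $b$, so does
$$\omega+\theta=(\omega-\nu)+2a^{3/2}.$$
Also $\omega\asymp\sqrt{q-c_*}\asymp\sqrt{a+b}$, while $|\theta|\le(a+b)^{3/2}$. This gives (7). The forward $C_-$ direction has angle $\theta+\omega-\frac\pi2$, so it is $(\Lambda,-1)$.

Let $\partial_\parallel=\cos\theta\,\partial_X+\sin\theta\,\partial_Y$ and $\partial_\perp=-\sin\theta\,\partial_X+\cos\theta\,\partial_Y$. At a point of differentiability, (1) reads
$$\partial_\parallel(\rho q)+\rho q\,\partial_\perp\theta=0,\qquad \partial_\perp q=q\,\partial_\parallel\theta.$$
For $q>c_*$, by (2), this is equivalent to
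$$\partial_\perp\theta=\tan\omega\;\partial_\parallel\nu,\qquad \partial_\perp\nu=\tan\omega\;\partial_\parallel\theta.$$
The sum and difference of these equations are $(\partial_\perp\mp\tan\omega\,\partial_\parallel)(\nu\pm\theta)=0$, that is,
$$\big(\partial_Y-\tan(\theta\pm\omega)\,\partial_X\big)(\nu\pm\theta)=0.$$
Since $\Lambda(b,a)=\tan(\omega-\theta)$, these are the equations (8) multiplied by $3\sqrt a$ and $3\sqrt b$. As $\mathbf u$ and $\rho\mathbf u$ are Lipschitz, (1) also holds in distributions. ∎

### The shock conditions

Extend $\mathbf u_f$ smoothly to $\eta$ slightly below $\eta_0$ by (4).

**Lemma 2.** *Near $P$, and for $\mathbf u$ near $\mathbf u_*$, conditions (3) on a curve $Y=s(X)$ are equivalent to*

$$N(q)=F(X,s,\theta),\qquad s'=\Phi(X,s,\theta).\tag{9}$$

*Here $F$ and $\Phi$ are smooth functions of $(X,Y,\theta)$ near $(0,1,0)$, and at that point*
$$F=0,\qquad m:=\Phi=\frac{\mathbf t\cdot\mathbf e_2}{\mathbf t\cdot\mathbf e_1}>0,\qquad k:=F_X+mF_Y>0.$$

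*Proof.* Regard $G$ as a function of $(q,\theta,\eta)$, and differentiate at $(c_*,0,\eta_0)$. Since $d(\rho q)/dq=0$ at $c_*$, we have $G_q=\mathbf t\cdot\mathbf e_1>0$. Next,
$$-G_\eta=\mathbf t\cdot\mathbf u_f'+(\mathbf u_*-\mathbf u_0)\cdot(\rho_f\mathbf u_f)'.$$
In the original $(x,y)$ components,
$$\mathbf u_f'=(\bar q',\,u_0\bar\sigma'),\qquad (\rho_f\mathbf u_f)'=\rho_0\big((1-M_0^2)\,\bar q',\,u_0\bar\sigma'\big),$$
and $\bar q',\bar\sigma'>0$ by (4). Thus $\mathbf t$ and $\mathbf u_f'$ both have signs $(+,+)$, while $\mathbf u_*-\mathbf u_0$ and $(\rho_f\mathbf u_f)'$ both have signs $(-,+)$. Hence $G_\eta<0$.

By the implicit function theorem, $G=0$ is locally equivalent to $q=Q(\eta,\theta)$, with $Q_\eta>0$. Set
$$F=N\big(Q(\eta(X,Y),\theta)\big),\qquad \Phi=-\frac{(\mathbf u-\mathbf u_f)\cdot\mathbf e_1}{(\mathbf u-\mathbf u_f)\cdot\mathbf e_2}\bigg|_{q=Q}.$$
At the base point the denominator is $u_0\sin\theta_*\neq0$. There $\mathbf u_*-\mathbf u_0\perp\mathbf t$, which gives the value of $m$. So $(1,m)$ is the direction of $\mathbf t$, and $k=N'(c_*)\,Q_\eta\,(\eta_X+m\eta_Y)>0$ by (5). ∎

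## 3. The fixed point

For small $r>0$ let $R=[0,r]\times[-2,2]$. Let $\mathcal W$ be the set of Lipschitz functions $w$ on $R$ such that

$$w(0,Y)=0,\qquad 0\le w_X\le2k,\qquad |w_Y|\le2k.$$

Derivatives of Lipschitz functions are understood almost everywhere. The set $\mathcal W$ is nonempty and convex, and it is compact in $C(R)$ by the Arzelà–Ascoli theorem. Below, $O(\cdot)$ and $o(1)$ refer to $r\to0$ and are uniform in $w\in\mathcal W$ and in position.

Given $w\in\mathcal W$, define on $R$

$$a(X,Y)=w(X,Y),\qquad b(X,Y)=w(X,-Y),\qquad \theta=a^{3/2}-b^{3/2}.\tag{10}$$

We have $0\le a,b\le2kX$. Hence $\theta=o(1)$, and the Lipschitz constant of $\theta$ is $O(\sqrt r)$.

**Step 1: the shock and the data on it.** For small $r$, the problem
$$s'=\Phi\big(X,s,\theta(X,s)\big),\qquad s(0)=1,$$
has a unique solution on $[0,r]$, and $s'=m+o(1)$. So $s$ is increasing and $1\le s<2$. We call its graph the shock. Put

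$$f(X)=F\big(X,s(X),\theta(X,s(X))\big),\qquad \beta(X)=\min\{b(X,s(X)),\,X^{3/2}\}.$$

The cutoff $X^{3/2}$ will turn out to be inactive.

We have $f(0)=0$. Since $\theta$ has Lipschitz constant $o(1)$, the chain rule gives $f'=k+o(1)$. Also $\beta'=O(1)$ and $0\le\beta\le\sqrt r\,X$, so $\beta/f=o(1)$ on $(0,r]$. We may therefore define

$$g=(f^{3/2}-\beta^{3/2})^{2/3}.\tag{11}$$

On $(0,r]$ we have $g/f=1+o(1)$ and
$$g'=\sqrt{f/g}\;f'-\sqrt{\beta/g}\;\beta'=k+o(1).$$
Thus, for small $r$, the function $g$ is Lipschitz on $[0,r]$, with

$$g(0)=0,\qquad k/2\le g'\le2k.\tag{12}$$

**Step 2: transport.** On $R$ set
$$\lambda(X,Y)=\begin{cases}\Lambda\big(a(X,Y),b(X,Y)\big),&Y<s(X),\\ 0,&Y\ge s(X).\end{cases}$$
By (7), $\lambda(0,Y)=0$, and $0\le\lambda\le1$ for small $r$. Since $a$, $b$ and $s$ are nondecreasing in $X$, Lemma 1 shows that **$\lambda$ is nondecreasing in $X$**.

A *path* from $(X,Y)\in R$ is a continuous function $\xi:[Y,2]\to[0,r]$, identified with the curve $(\xi(t),t)$, such that

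$$\xi(t)=X-\int_Y^t\lambda(\xi(z),z)\,dz.\tag{13}$$

A path exists from every point. Indeed, follow a solution of $\xi'=-\Lambda(a,b)$, given by Peano's theorem, as long as $\xi>0$ and $t<s(\xi)$, and keep $\xi$ constant afterwards. Every path is nonincreasing and $1$-Lipschitz, and it is $C^1$ below the shock.

Any two paths satisfy, almost everywhere on their common interval,
$$\frac{d}{dt}(\xi_1-\xi_2)^2=-2(\xi_1-\xi_2)\big(\lambda(\xi_1,t)-\lambda(\xi_2,t)\big)\le0.$$
So the distance between two paths never increases. In particular, the path from a given point is unique, and paths do not cross.

Let $\tau(X,Y)=\xi(2)$, where $\xi$ is the path from $(X,Y)$. By what we have just shown, $\tau$ is constant along paths, and it is nondecreasing and $1$-Lipschitz in $X$. It is also $1$-Lipschitz in $Y$, because for $Y'>Y$
$$\tau(X,Y)=\tau(\xi(Y'),Y'),\qquad |\xi(Y')-X|\le Y'-Y.$$
Finally, $\tau(0,Y)=0$ and $\tau(X,s(X))=X$. Together with (12), these properties show that

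$$\mathcal Tw:=g\circ\tau\in\mathcal W.$$

**Step 3: continuity of $\mathcal T$.** Let $w_n\to w$ uniformly in $\mathcal W$. Then $s_n\to s$ uniformly by Gronwall's inequality, and hence $g_n\to g$ uniformly.

Fix a point of $R$, and let $\xi_n$ be the path from it for $w_n$. The $\xi_n$ are $1$-Lipschitz. Let $\xi$ be the uniform limit of a subsequence. Since $\xi$ is nonincreasing and $s$ is increasing, $t=s(\xi(t))$ for at most one $t$. For every other $t$ we have $\lambda_n(\xi_n(t),t)\to\lambda(\xi(t),t)$ along the subsequence. By dominated convergence $\xi$ satisfies (13), so it is the unique path for $w$.

It follows that $\tau_n\to\tau$ pointwise. Hence $\mathcal Tw_n\to\mathcal Tw$ pointwise, and the convergence is uniform because $\mathcal W$ is compact.

Schauder's theorem now gives $w\in\mathcal W$ with $w=g\circ\tau$. **This $w$ is constant along its own paths and equals $g$ on its own shock.**

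## 4. Proof of the theorem

Take this fixed point, with $r$ also so small that $K^2\sqrt r\le1$ and $2kr\le1$. Let
$$\Omega=\{0<X<r,\ 0<Y<s(X)\}.$$
Formulas (10) and (6) define a Lipschitz velocity $\mathbf u$ on $\overline\Omega$.

**The cutoff is inactive.** Let $(X,Y)\in R$ with $Y<1$. The path from $(X,Y)$ lies below the shock for $t<1$, and $a=w$ is constant on it. By (7), its speed during that time is at least $K^{-1}\sqrt{w(X,Y)}$. Since $\xi(1)\ge0$,

$$(1-Y)\sqrt{w(X,Y)}\le KX\qquad(Y<1).\tag{14}$$

Applying this at $(X,-Y)$ gives

$$\sqrt{b(X,Y)}\le KX\qquad(Y\ge0).\tag{15}$$

Thus $b\le K^2X^2\le X^{3/2}$ on the shock, and so $\beta=b$ there.

**The flow is supersonic for $X>0$.** Let $(X,Y)\in\overline\Omega$ and put $\alpha=\sqrt{a(X,Y)}\le1$. Along the path from $(X,Y)$, (7) and (15) give $-\xi'\le K(\alpha+K\xi)$. So $e^{K^2t}(\alpha+K\xi(t))$ is nondecreasing, and
$$KX\le e^{2K^2}\big(\alpha+K\tau(X,Y)\big).$$
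By (12), $k\tau/2\le g(\tau)=\alpha^2\le\alpha$. Hence $X\le C_1\alpha$ for a constant $C_1$, and
$$C_1^{-2}X^2\le a\le a+b\le4kX\qquad\text{on }\overline\Omega.$$
Now $q-c_*\asymp a+b$, $d=|PD|\,X$, and $\overline\Omega\cap\{X=0\}=\overline{PD}$. This proves part 4 on $\overline\Omega$.

**The equations hold.** By Rademacher's theorem, $w$ is differentiable almost everywhere. At an interior point of differentiability below the shock, constancy along the path gives $w_Y=\lambda w_X$. For almost every $(X,Y)\in\Omega$, this identity holds at both $(X,Y)$ and $(X,-Y)$. Reflection exchanges $a$ and $b$, so the two identities are exactly (8). Since $a>0$ in $\Omega$, Lemma 1 proves part 2 in $\Omega$.

**The boundary conditions hold.** On $X=0$ we have $a=b=0$, so $\mathbf u=\mathbf u_*$. On $Y=0$ we have $a=b$, so $\theta=0$. On the shock $a=g$ and $b=\beta$, so (6) and (11) give $N(q)=f$. Together with the equation defining $s$, this is (9). Hence (3) holds by Lemma 2.

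For small $r$, the tangent $(1,s')$ is close to the direction of $\mathbf t$. By (5), both $x$ and $\eta$ then have positive derivative along the shock. So the shock lies in the fan and is a graph $y=\psi(x)$. It is $C^{1,1}$ because $s'$ is Lipschitz. The inequalities $\rho>\rho_f$ and $v>v_f$ hold at $P$, and therefore along the shock when $r$ is small. This proves part 3.

**The domain.** Let $\xi$ be the path from the wall point $(r/2,0)$, and put $X_1=\tau(r/2,0)$. Since $g(X_1)=a(r/2,0)>0$, we have $X_1>0$. The path therefore runs through $\Omega$ and meets the shock at $E=(X_1,s(X_1))\ne P$. Traversed from $E$ to the wall, it has direction $(\Lambda(a,b),-1)$, so it is a forward $C_-$ characteristic.

Set $\delta=x_E-x_P>0$ and $\Sigma=\{(X,Y)\in\Omega:X<\xi(Y)\}$. This gives part 1, and restricting $\mathbf u$ to $\overline\Sigma$ completes the proof. ∎

## 5. Two remarks

**Sharpness.** Both exponents in part 4 are attained. On the wall $a=b$, so $q-c_*\asymp d^2$ by (15). On the shock $N(q)=f\asymp X$, so $q-c_*\asymp d$. Moreover, (14) and (15) show that $\nabla q=0$ on $\overline{PD}\setminus\{P\}$. Since $q$ grows linearly along the shock, the solution is not $C^1$ up to $P$.

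**Other incoming flows.** The construction uses only that $F$ and $\Phi$ are $C^1$, with $F=0$ and $m,k>0$ at the base point. The fan may therefore be replaced by any $C^1$ upstream flow near $P$ with $\mathbf u_f(P)=\mathbf u_0$, provided that $G(\mathbf u_*,\mathbf u_f(x,y))$ has negative derivative at $P$ in the direction $\mathbf t$.
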